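\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Geodesic nets with three boundary vertices]{A short proof of Parsch's theorem on geodesic nets with three boundary vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Parsch: on a plane of nonpositive curvature, three unbalanced vertices of a geodesic net can support no more than one balanced vertex.

The proof sums one inequality over the faces of the net. It treats flat and curved metrics together, and its only tools are Euler's formula and the Gau\ss-Bonnet formula for a disc.

An example shows that the theorem can fail in the presence of an arbitrarily small amount of positive curvature.
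\end{abstract}

\maketitle

\section{Introduction}

A geodesic net is a graph drawn on a surface with geodesics as edges. Imagine that every edge pulls on its endpoints with unit force. The vertices at which these forces cancel are \emph{balanced}, and the others are \emph{unbalanced}, or \emph{boundary}, vertices. A question going back to Gromov \cite{Gro} asks how many balanced vertices a planar net can have when the number of unbalanced ones is given.

\subsection{Geodesic nets}

We use the conventions of \cite{Par}.

\begin{definition}
A \emph{geodesic net} is a finite connected graph $G=(V,E)$ embedded in a Riemannian surface, with geodesic segments as edges. A vertex is \emph{balanced} if its degree is at least $3$ and the unit tangent vectors of the edges leaving it add up to zero. Otherwise it is \emph{unbalanced}.
\end{definition}

The basic example is a \emph{tripod}: three edges that leave one vertex at angles of $2\pi/3$ and end in three vertices of degree $1$.

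\subsection{Main question}

For three unbalanced vertices, Parsch showed that no net has more balanced vertices than the tripod.

\begin{theorem}[Main Theorem, \cite{Par}]\label{thm:main}
Let $\mathbb{R}^2$ carry a Riemannian metric of nonpositive curvature. If a geodesic net in this surface has three unbalanced vertices, of any degrees, then it has at most one balanced vertex.
\end{theorem}

Our purpose is to prove this by a short count of angles. No degree is assumed to be bounded, and the metric need not be complete.

\subsection{Previous results}

Memarian \cite{Mem} bounded the number of balanced vertices of Euclidean nets whose unbalanced vertices have degree $1$ and whose balanced vertices all have degree $3$ or all have degree $4$. Nguyen \cite{Ngu} gave conditions under which three points on a surface span a tripod. Theorem \ref{thm:main} fails if edges may carry integer weights \cite{NP}, and four unbalanced vertices already allow complicated nets \cite{Par,PZ}.

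The only earlier proof of Theorem \ref{thm:main} that we know is Parsch's. Its local part, the Special Combined Angle Lemma, is proved by trapping partial sums of unit vectors between two staircases of circular arcs. Its global part uses convex hulls, a theory of turn angles along non-simple paths, and a ``$60^\circ$ Lemma'' that constructs auxiliary paths through the net in several cases. This is carried out for the flat metric and then reworked for nonpositive curvature.

Several ideas below come from \cite{Par}. These are the deletion of edges between unbalanced vertices, Lemma \ref{lem:convex}, the statement of Lemma \ref{lem:pair} (a variant of the Special Combined Angle Lemma), and the plan of using that statement together with Gau\ss-Bonnet to collapse the outer boundary of the net. Lemma \ref{lem:odd} is essentially Problem 1 of the 1973 International Mathematical Olympiad, and we prove it by projecting onto the middle vector, as B\'ar\'any and Jer\'onimo-Castro do for normed planes \cite{BJ}. Moving charges from vertices to faces and comparing with Euler's formula is the classical discharging method.

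Two steps appear to be new. First, Lemma \ref{lem:pair} follows from two applications of Lemma \ref{lem:odd}, so no staircases are needed. Second, the charge of Definition \ref{def:charge} turns Lemma \ref{lem:pair} into an inequality that can be summed. This replaces the convex hulls, the auxiliary paths, the $60^\circ$ Lemma and the separate treatment of curvature.

\section{Structure of the proof}

Throughout Sections \ref{sect:local}--\ref{sect:proof}, $G=(V,E)$ is a geodesic net on $\mathbb{R}^2$ with a metric of curvature $K\leq0$, and $V=B\sqcup U$ is a partition such that
\begin{equation}\tag{$*$}\label{eq:standing}
\begin{gathered}
\text{$B$ is nonempty and consists of balanced vertices,}\\
\text{and every edge has an endpoint in $B$.}
\end{gathered}
\end{equation}
No condition is placed on the tangent vectors at the vertices of $U$. We will prove the Main Theorem in the following form.

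\begin{theorem}\label{thm:tripod}
If \eqref{eq:standing} holds and $|U|\leq3$, then $|U|=3$, $|B|=1$ and $G$ is a tripod.
\end{theorem}

To deduce Theorem \ref{thm:main}, let $U$ consist of the three unbalanced vertices of the given net and $B$ of the balanced ones. Delete all edges with no endpoint in $B$. Every component that meets $B$ now satisfies \eqref{eq:standing}, so it contains all of $U$ and exactly one vertex of $B$. Only one component can contain $U$, and hence $|B|\leq1$.

In Section \ref{sect:local} we give a charge to each angle at a balanced vertex, so that adjacent angles have nonnegative total charge. In Section \ref{sect:global} we bound from above the charge that each face collects next to $U$. In Section \ref{sect:proof} we see that the two bounds leave room only for the tripod. Section \ref{sect:positive}, on positive curvature, is not part of the proof.

\section{Local Properties}\label{sect:local}

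\subsection{Corners}

The edges at a vertex leave it in distinct directions, because geodesics with the same initial direction overlap. So a vertex of degree $d$ is surrounded by $d$ sectors, which we call its \emph{corners}. Their angles are positive and add up to $2\pi$. In particular, a vertex of degree $1$ has one corner, of angle $2\pi$. The \emph{turn} of a corner of angle $\theta$ is $\pi-\theta$.

\begin{lemma}\label{lem:convex}
Every corner at a balanced vertex has turn in $(0,\pi)$.
\end{lemma}

\begin{proof}
If some angle were $\pi$ or more, all the unit tangent vectors would lie in a closed half plane. There are at least three of them and at most two lie on its boundary line, so their sum could not vanish.
\end{proof}

\subsection{Adjacent corners}

\begin{lemma}\label{lem:odd}
If $2k+1$ unit vectors lie in a plane sector of angle less than $\pi$, then their sum has length at least $1$, and more than $1$ if $k\geq1$.
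\end{lemma}

\begin{proof}
Label the vectors $w_{-k},\dots,w_k$ in angular order, and let $\alpha_i\geq0$ be the angle between $w_i$ and $w_0$. Since $\alpha_i+\alpha_{-i}<\pi$, we have $\cos\alpha_i+\cos\alpha_{-i}>0$. The claim follows from
\[
\Big\langle \sum_{i=-k}^k w_i,\;w_0\Big\rangle=1+\sum_{i=1}^k(\cos\alpha_i+\cos\alpha_{-i}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pair}
Let $s$ and $t$ be the turns of the corners on the two sides of an edge at a balanced vertex. If $s+t<\pi$, then $s\geq\pi/3$ and $t\geq\pi/3$.
\end{lemma}

\begin{proof}
Let $b$ be the unit tangent vector of the edge, and let $a$ be the other unit tangent vector bounding the corner of turn $s$. The tangent vectors other than $b$ lie in a sector of angle $2\pi-(\pi-s)-(\pi-t)=s+t<\pi$. There are at least two of them and their sum $-b$ has length $1$, so by Lemma \ref{lem:odd} their number is even. Leaving out $a$ as well, we obtain an odd number of vectors with sum $-(a+b)$. Lemma \ref{lem:odd} now gives
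\[
1\leq|a+b|=2\sin(s/2),
\]
so $s\geq\pi/3$. The same argument applies to $t$.
\end{proof}

\subsection{The charge of a corner}

\begin{definition}\label{def:charge}
The \emph{charge} of a corner of turn $t$ is the signed distance from $t$ to the interval $[\pi/3,2\pi/3]$, that is,
\[
h(t)=\begin{cases}
t-\pi/3 & \text{if } t\leq\pi/3,\\
0 & \text{if } \pi/3\leq t\leq2\pi/3,\\
t-2\pi/3 & \text{if } t\geq2\pi/3.
\end{cases}
\]
\end{definition}

Clearly
\begin{equation}\label{eq:h1}
h(t)\leq t-\pi/3 .
\end{equation}
Moreover $h(s)+h(t)=h(s)-h(\pi-t)$, and $h$ is continuous with slopes $0$ and $1$. Therefore
\begin{equation}\label{eq:h2}
\min(0,\,s+t-\pi)\leq h(s)+h(t)\leq\max(0,\,s+t-\pi).
\end{equation}

\begin{lemma}\label{lem:charge}
If $s$ and $t$ are the turns of the corners on the two sides of an edge at a balanced vertex, then $h(s)+h(t)\geq0$.
\end{lemma}

\begin{proof}
For $s+t\geq\pi$ this follows from \eqref{eq:h2}. Otherwise both terms are nonnegative by Lemma \ref{lem:pair}.
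\end{proof}

\section{Global Properties}\label{sect:global}

The \emph{faces} of $G$ are the components of $\mathbb{R}^2\setminus G$. Exactly one of them, the \emph{outer face}, is unbounded. Every corner belongs to one face. As $G$ is connected, each face has a single closed boundary walk. This walk may repeat vertices and edges, but it passes through each corner of the face exactly once, and so orders these corners cyclically.

Cutting along $G$ turns each bounded face $F$ into a compact disc with piecewise geodesic boundary. The Gau\ss-Bonnet formula \cite[Section 4-5]{dC} for this disc states that the turns of its corners add up to $2\pi-\int_FK\,dA$.

\subsection{The weight of a face}

We speak of \emph{$B$-corners} and \emph{$U$-corners} according to the vertex at which a corner lies.

\begin{definition}
For a face $F$, let $T(F)$ be the sum of the turns of its $B$-corners and let $m(F)$ be the number of its $U$-corners. The \emph{weight} of $F$ is
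\[
W(F)=T(F)+(m(F)-2)\pi .
\]
\end{definition}

We omit $F$ from the notation when the face is clear.

\begin{lemma}\label{lem:weight}
\leavevmode
\begin{enumerate}
\item The weights of all faces, including the outer one, add up to $2\pi(|U|-2)$.
\item A bounded face has $W\geq0$, and $W>0$ if $m\geq1$.
\item The outer face has $m\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta(F)$ be the sum of the angles of the $U$-corners of $F$. The turns of all corners of $F$ add up to $T+m\pi-\Theta=W-\Theta+2\pi$. The turns at a vertex of degree $d$ add up to $(d-2)\pi$, so the turns in the whole net add up to $2\pi(|E|-|V|)$. If there are $N$ faces, Euler's formula $|V|-|E|+N=2$ gives
\begin{equation}\label{eq:euler}
\sum_F\big(W(F)-\Theta(F)\big)=2\pi(|E|-|V|-N)=-4\pi .
\end{equation}
Since $\sum_F\Theta(F)=2\pi|U|$, this proves (a).

For a bounded face, Gau\ss-Bonnet reads $W-\Theta=-\int_FK\,dA\geq0$. This proves (b).

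It now follows from \eqref{eq:euler} that the outer face has $W\leq\Theta-4\pi\leq2\pi m-4\pi$, which means $T\leq(m-2)\pi$. By \eqref{eq:standing} this face has a $B$-corner, so $T>0$ by Lemma \ref{lem:convex}. This proves (c).
\end{proof}

\subsection{The charge of a face}

By \eqref{eq:standing}, the corners just before and just after a $U$-corner on a boundary walk are $B$-corners.

\begin{definition}
For each $U$-corner of a face $F$, take the charge of the corner before it and the charge of the corner after it. The sum of these $2m(F)$ terms is the \emph{charge} $Q(F)$ of the face.
\end{definition}

\begin{lemma}\label{lem:face}
\leavevmode
\begin{enumerate}
\item The charges of all faces have nonnegative sum.
\item A bounded face has $Q\leq2W$, with equality only if $m=0$.
\item The outer face has $Q\leq2W-4\pi$, with equality only if $m=3$ and its $U$-corners and $B$-corners alternate.
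\end{enumerate}
\end{lemma}

\begin{proof}
The sum $\sum_FQ(F)$ has one term for each side of each edge joining $U$ to $B$, namely the charge of the corner on that side at the endpoint in $B$. By Lemma \ref{lem:charge}, the two terms belonging to one edge have nonnegative sum. This proves (a).

Now fix a face. Each of its $B$-corners has positive turn and is used at most twice among the $2m$ terms of $Q$. So \eqref{eq:h1} gives
\begin{equation}\label{eq:crude}
Q\leq2T-\frac{2\pi}{3}m=2W+4\pi-\frac{8\pi}{3}m .
\end{equation}
Equality requires every $B$-corner to be used twice, so that the two kinds of corners alternate. As the outer face has $m\geq3$, this proves (c). It also proves (b) when $m\geq2$.

If a bounded face has $m=0$, then $Q=0\leq2W$. If it has $m=1$, then $T-\pi=W>0$, so by Lemma \ref{lem:convex} it has at least two $B$-corners. The corners before and after its $U$-corner are then distinct, and their turns satisfy $s+t\leq T$. By \eqref{eq:h2},
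\[
Q=h(s)+h(t)\leq\max(0,\,T-\pi)=W<2W.\qedhere
\]
\end{proof}

\section{Proof for three boundary vertices}\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{thm:tripod}]
We sum over all faces. Lemma \ref{lem:face} and Lemma \ref{lem:weight}(a) give
\[
0\leq\sum_FQ(F)\leq2\sum_FW(F)-4\pi=4\pi(|U|-3)\leq0 .
\]
Hence $|U|=3$, and equality holds in Lemma \ref{lem:face}(b) and (c) for every face. So the bounded faces have no $U$-corners and the outer face has exactly three. Each of the three vertices of $U$ therefore has a single corner, which means that it has degree $1$.

Since the two kinds of corners alternate on the outer face, its boundary walk is
\[
x,\,u,\,y,\,v,\,z,\,w,\,x\qquad\text{with } U=\{x,y,z\}\text{ and } u,v,w\in B.
\]
As $y$ and $z$ have degree $1$, we get $u=v=w$. The walk then shows that, in the cyclic order around $v$, the edge $vx$ is followed by $vy$, then by $vz$, and then by $vx$ again. So $v$ has no other edges. Since $G$ is connected, it is the tripod formed by these three edges.
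\end{proof}

This completes the proof of the Main Theorem.

\section{Geodesic nets in the presence of positive curvature}\label{sect:positive}

The sign of the curvature entered only through Gau\ss-Bonnet in Lemma \ref{lem:weight}. Parsch \cite{Par} showed that the Main Theorem fails on a hemisphere, using a net that encloses total curvature $\pi$. Nabutovsky and Parsch \cite[Section 3.1]{NP} left open whether it survives when the positive part of the curvature has a sufficiently small integral. It does not.

\begin{proposition}
For every $\varepsilon>0$ there is a smooth metric on $\mathbb{R}^2$ with $K\geq0$ and $\int K\,dA<\varepsilon$ that admits a geodesic net with three unbalanced and three balanced vertices.
\end{proposition}

\begin{proof}
In the Euclidean plane, take the equilateral triangle with vertices $y=(-1,0)$, $z=(1,0)$ and $e=(0,-\sqrt3)$. For $0<\delta<\pi/6$, draw the two rays from $e$ that make an angle $\delta$ with the upward vertical, and number them from left to right. The $i$-th ray meets the circumcircle again at a point $o_i$ of the short arc $yz$, and reaches height $2$ at a point $x_i$. The inscribed angles $\angle yo_ie$ and $\angle zo_ie$ equal $\pi/3$, so the segments from $o_i$ to $x_i$, $y$ and $z$ form a tripod.

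The closed convex wedge with apex $(0,1)$ whose sides pass through $x_1$ and $x_2$ meets the two tripods only at $x_1$ and $x_2$. Its angle $\omega$ tends to $0$ with $\delta$, so we may assume $\omega<\varepsilon$. Remove the interior of the wedge and glue its sides together, so that $x_1$ and $x_2$ become one point $x$. Round off the apex of the resulting cone inside a small disc that misses the tripods. This gives a smooth metric on $\mathbb{R}^2$ with $K\geq0$ and total curvature $\omega$.

The two tripods share their ends $x,y,z$. They meet in exactly one more point $q$, where the chords $o_1z$ and $o_2y$ cross. Their union is a geodesic net with unbalanced vertices $x,y,z$ and balanced vertices $o_1,o_2,q$.
\end{proof}

\end{document}
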